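# Quantum Metric and a Sharp Area Law on Arbitrary Spin Networks

Claude

*Autonomous unpublished manuscript*

## Introduction

Background-independent approaches to quantum gravity describe space by spin networks. A link of spin $j$ is dual to a surface of area proportional to $\sqrt{j(j+1)}$. Since there is no ambient geometry, the adjacency of two regions must be a property of the state, and entanglement is the natural candidate. Indeed, when gauge invariance holds exactly, each link joining two regions contributes $\log(2j+1)$ to their entanglement entropy [3,4].

Mele [1] proposed to read this connectivity from the Fubini–Study metric on the orbits of local rotations. The metric has diagonal blocks $\mathsf A,\mathsf B$ and an off-diagonal block $\mathsf C$. For a single link, he found $\mathsf C=0$ on product states and $\mathrm{Tr}(\mathsf C^T\mathsf C)=\frac13[j(j+1)]^2$ on the gauge-invariant state. The analysis was extended to the two halves of an intertwiner in [2]. Three questions remain:

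- What happens on a general graph?
- What happens between the two extremes, when the gluing is imperfect?
- Does the metric control a true entanglement measure? For $j\ge1$, $\mathrm{Tr}(\mathsf C^T\mathsf C)$ is not one (Sec. 2.7).

We answer all three with one inequality. For any graph, any division into two regions and any pure or mixed state, the entanglement cost satisfies

$$
E_C\ \ge\ \sum_{\ell\in\text{cut}}\langle\log(2j_\ell+1)\rangle-\bigl(\mathrm{Tr}\,\mathsf A+\mathrm{Tr}\,\mathsf B-2\|\mathsf C\|_1\bigr).
$$

The bracket vanishes for gauge-invariant gluing. Its coefficient, 1, is optimal for every number of links and all nonzero spins. A link-by-link version is accurate to a constant per link over the whole range from perfect gluing to separability.

Spin covariances are known to detect entanglement [5,6] and to bound the Schmidt number and some robustness-type measures [7]. Sharp bounds on the entropy are known for bosonic modes [8] and for qubits [11,13]. For higher spins, the hashing inequality [9] gives a loss of order $\varepsilon\log(1/\varepsilon)$ on a link where the bracket equals $\varepsilon\ll1$. Our bound gives a loss of $\varepsilon$.

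The core of the proof is a sharp logarithmic Sobolev inequality on products of fuzzy spheres. Quantum inequalities of this kind are not known to pass to products in general. They do so for qubits [10,11], which covers cuts made only of spin-$\frac12$ links. Recent results treat qudit depolarization [12,13], bosonic modes [14] and word-length generators on crossed products [15]. Our generator $\sum_a[J_a,[J_a,\cdot\,]]$ is none of these when $j\ge1$, and comparison with depolarization yields a coefficient growing like $\frac12\log(2j+1)$. A *modified* logarithmic Sobolev inequality is known for it [16], but the energy term there is an entropy production, which the metric does not bound. To our knowledge, the sharp inequality for $j\geq1$ is new even for one link.

Section 1 defines the metric of a cut and its gluing defect. Section 2 derives the bound in three steps, proves its optimality and solves the single link exactly. Three computations are deferred to the appendices.

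## 1. Quantum Metric on a Cut Spin Network

We first fix the states and tensors under study, and then translate them into matrix language. Logarithms are natural.

### 1.1 Semilinks and Gluing

Let a graph be divided into regions $A$ and $B$, joined by links $\ell=1,\dots,n$, and cut each of these links into two semilinks. The states of region $A$, with free magnetic indices at the cut, form a space $\mathcal H_A$. It carries a representation of $SU(2)^n$ with generators $J^A_{\ell a}$, $a=1,2,3$. The same holds for $B$.

We impose a spin cutoff, so that both spaces are finite-dimensional. No constant below depends on it. Then

$$
\mathcal H_A=\bigoplus_{\vec j}\mathcal V^{(j_1)}\otimes\dots\otimes\mathcal V^{(j_n)}\otimes\mathcal K_{\vec j},
$$

where $\mathcal K_{\vec j}$ contains the intertwiners and inner links. Nothing else about the graph will be used.

The gluing is gauge invariant when all the operators $G_{\ell a}=J^A_{\ell a}+J^B_{\ell a}$ annihilate the state. We allow every density matrix $\rho$ on $\mathcal H_A\otimes\mathcal H_B$, so spins may be superposed and need not match across the cut. The area term is therefore averaged over the two sides:

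$$
S_0(\rho)=\frac12\sum_\ell\bigl\langle\log(2j^A_\ell+1)+\log(2j^B_\ell+1)\bigr\rangle .
$$

The entanglement of formation $E_F(\rho)$ is the least average entanglement entropy over decompositions of $\rho$ into pure states. The entanglement cost is $E_C(\rho)=\lim_m E_F(\rho^{\otimes m})/m\le E_F(\rho)$ [19]. On pure states both equal the entanglement entropy $S$.

### 1.2 Metric Blocks and Gluing Defect

Write $\alpha=(\ell,a)$. On the orbit of a pure state under $SU(2)^n\times SU(2)^n$, the Fubini–Study metric has the $3n\times3n$ blocks [1]

$$
\mathsf A_{\alpha\alpha'}=\mathrm{Re}\langle J^A_\alpha J^A_{\alpha'}\rangle-\langle J^A_\alpha\rangle\langle J^A_{\alpha'}\rangle,\qquad
\mathsf C_{\alpha\alpha'}=\langle J^A_\alpha J^B_{\alpha'}\rangle-\langle J^A_\alpha\rangle\langle J^B_{\alpha'}\rangle,
$$

with $\mathsf B$ analogous to $\mathsf A$. For mixed states we use the same covariances. A subscript $\ell$ denotes the $3\times3$ diagonal sub-block of link $\ell$, and $\|\cdot\|_p$ is the Schatten norm.

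**Definition 1.1 (Gluing defect).** The defects of the cut and of the link $\ell$ are

$$
\mathcal D=\mathrm{Tr}\,\mathsf A+\mathrm{Tr}\,\mathsf B-2\|\mathsf C\|_1,\qquad
\varepsilon_\ell=\mathrm{Tr}\,\mathsf A_\ell+\mathrm{Tr}\,\mathsf B_\ell-2\|\mathsf C_\ell\|_1 .
$$

The minimum of $\mathrm{Tr}(R\,\mathsf C^T)$ over orthogonal $R$ is $-\|\mathsf C\|_1$. Hence

$$
\mathcal D=\min_{R\in O(3n)}\sum_\alpha\mathrm{Var}\bigl(J^A_\alpha+(RJ^B)_\alpha\bigr),\tag{1.1}
$$

and $\varepsilon_\ell$ is the corresponding minimum over $O(3)$. Restricting $R$ gives

$$
0\le\mathcal D\le\sum_\ell\varepsilon_\ell,\qquad 0\le\varepsilon_\ell\le\sum_a\langle G_{\ell a}^2\rangle.\tag{1.2}
$$

Thus $\mathcal D$ is the total squared length of the gauge directions, after the frames on the two sides have been aligned.

### 1.3 States as Operators

We identify a pure state with an operator $X:\mathcal H_B^*\to\mathcal H_A$, so that $\rho_A=XX^\dagger$. Then $J^A_\alpha$ acts as $X\mapsto J_\alpha X$ and $J^B_\alpha$ as $X\mapsto-XJ'_\alpha$, where $J'_\alpha$ generates the dual representation.

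Write $\|X\|=\|X\|_2$ and $|X|=(X^\dagger X)^{1/2}$, and define

$$
h(X)=\mathrm{Tr}\,|X|^2\log|X|^2-\|X\|^2\log\|X\|^2 .
$$

This function is continuous and homogeneous of degree two. It depends only on the nonzero singular values and equals $-S$ when $\|X\|=1$. For an operator on a single representation space we also set

$$
\mathcal E_\ell(X)=\sum_a\|[J_{\ell a},X]\|^2,
$$

and we drop the subscript when there is one link.

Three known facts will be needed. First, for any division of $X$ into blocks $X_{ik}$, concavity of the entropy, applied to the columns and then to the rows, gives

$$
h(X)\le\sum_{i,k}h(X_{ik}).\tag{1.3}
$$

Second, for Hermitian $P,P'$ (compare [11, first paper, Lemma 23]),

$$
\|PX-XP'\|^2\ \ge\ \tfrac12\bigl\|[P,|X^\dagger|]\bigr\|^2+\tfrac12\bigl\|[P',|X|]\bigr\|^2.\tag{1.4}
$$

After expansion this reads $2\,\mathrm{Tr}(X^\dagger PXP')\le\mathrm{Tr}(|X^\dagger|P)^2+\mathrm{Tr}(|X|P')^2$. With $X=U|X|$, it follows from the Cauchy–Schwarz inequality for $|X|^{1/2}U^\dagger PU|X|^{1/2}$ and $|X|^{1/2}P'|X|^{1/2}$.

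Third, we use the three-lines theorem [20]. Let $F(\zeta)$ be a bounded analytic matrix function on $0\le\mathrm{Re}\,\zeta\le1$. If $\|F\|_{p_0}\le m_0$ on the left edge and $\|F\|_{p_1}\le m_1$ on the right edge, then for $0\le\theta\le1$

$$
\|F(\theta)\|_p\le m_0^{1-\theta}m_1^\theta,\qquad \frac1p=\frac{1-\theta}{p_0}+\frac{\theta}{p_1}.\tag{1.5}
$$

## 2. From the Quantum Metric to Entanglement

The links of a cut may be entangled with one another, so their entropies cannot simply be added. We shall instead remove them one at a time, without loss in the constant.

### 2.1 Plan of the Derivation

**1)** We view $X$ as a block matrix in the magnetic indices of one link. Its entropy is controlled by the entropies of the blocks and a cubic polynomial in their norms.

**2)** We bound that polynomial by $\mathcal E_\ell$ and iterate.

**3)** We pass to general representations and mixed states.

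Induction through block norms comes from [10,11], and Hölder's inequality was applied to such blocks in [12,18]. The cubic majorant of the entropy is due to Frank and Ivanisvili [17]. The closest precedent for Step 1 is Yao's comparison of the entropy in a crossed product with the entropies of the Fourier coefficients and a scalar cubic form [15]. Here the comparison is made for arbitrary positive block matrices, and it is proved by complex interpolation.

### 2.2 Step 1: Entropy of a Block Matrix

Let $X\ge0$ be a $d\times d$ block matrix with $\|X\|^2=d$, and let $M$ be the real symmetric matrix $M_{kl}=\|X_{kl}\|$. By continuity we may assume $X>0$. Split both matrices into diagonal and off-diagonal parts,

$$
X=D+O,\qquad M=\Lambda+N,\qquad s=\|O\|^2=\mathrm{Tr}\,N^2 .
$$

The matrix $X_t=D+tO$ is positive definite for $0\le t\le1$. Put $\varphi(x)=x^2\log x^2$ and $\Phi(t)=\mathrm{Tr}\,\varphi(X_t)$. Then

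$$
\Phi(1)=h(X)+d\log d,\qquad\Phi(0)=\sum_k\bigl[h(X_{kk})+\varphi(M_{kk})\bigr],\qquad\Phi'(0)=\mathrm{Tr}\,\varphi'(D)O=0 .
$$

In an eigenbasis of $X_t$, with eigenvalues $x_\mu$, the second derivative is

$$
\Phi''(t)=\sum_{\mu,\nu}|O_{\mu\nu}|^2\int_0^1\varphi''\bigl(rx_\mu+(1-r)x_\nu\bigr)\,dr .
$$

Since $\varphi''(x)=6+4\log x$, this is

$$
\Phi''(t)=6s+4\int_0^1\langle O,(\log\mathcal L_r)\,O\rangle\,dr,\qquad\mathcal L_rY=rX_tY+(1-r)YX_t.\tag{2.1}
$$

Here $\mathcal L_r$ is positive definite for the Hilbert–Schmidt product.

To estimate the integrand when $s>0$, define

$$
O(\zeta)_{kl}=X_{kl}\bigl(|X_{kl}|/M_{kl}\bigr)^{-\zeta/2}\quad(k\ne l),\qquad F(\zeta)=\mathcal L_r^{\zeta/2}\,O(\zeta).
$$

Powers are taken on the support, and zero blocks of $O$ remain zero. On $\mathrm{Re}\,\zeta=0$ we have $\|F(\zeta)\|^2=s$.

On $\mathrm{Re}\,\zeta=1$, each singular value $\lambda$ of $X_{kl}$ becomes $\sqrt{\lambda M_{kl}}$, so $\|O(\zeta)_{kl}\|_4=N_{kl}$. Moreover,

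$$
\|F(\zeta)\|^2=r\,\mathrm{Tr}\bigl[O(\zeta)^\dagger X_tO(\zeta)\bigr]+(1-r)\,\mathrm{Tr}\bigl[O(\zeta)X_tO(\zeta)^\dagger\bigr].
$$

Expand both traces in blocks and apply Hölder's inequality with exponents $4,2,4$ to each term. This gives

$$
\|F(\zeta)\|^2\le\kappa_t:=\mathrm{Tr}\bigl[N(\Lambda+tN)N\bigr].
$$

By (1.5), $\|F(\theta)\|^2\le s^{1-\theta}\kappa_t^\theta$, with equality at $\theta=0$. Comparing derivatives at that point yields

$$
\langle O,(\log\mathcal L_r)\,O\rangle-\frac12\sum_{k\ne l}h(X_{kl})\le s\log\frac{\kappa_t}s\le\kappa_t-s .
$$

Insert this in (2.1) and use $\Phi(1)-\Phi(0)=\int_0^1(1-t)\Phi''(t)\,dt$:

$$
\Phi(1)-\Phi(0)\le\sum_{k\ne l}h(X_{kl})+s+2\,\mathrm{Tr}(\Lambda N^2)+\tfrac23\mathrm{Tr}\,N^3.\tag{2.2}
$$

This also holds trivially when $s=0$.

For the diagonal terms we use the majorant of [17],

$$
\varphi(x)\le\tfrac23(x^3-3x+2)+x^2-1\qquad(x\ge0).
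$$

It holds because both sides agree to first order at $x=1$, and the right side minus the left has second derivative $4(x-1-\log x)\ge0$.

Finally, $\sum_k(M_{kk}^2-1)=-s$ and $\mathrm{Tr}\,M^3=\mathrm{Tr}\,\Lambda^3+3\,\mathrm{Tr}(\Lambda N^2)+\mathrm{Tr}\,N^3$. Together with (2.2), these identities prove the following.

**Proposition 2.1.** *For every positive semidefinite $d\times d$ block matrix with $\|X\|^2=d$,*

$$
h(X)+d\log d-\sum_{k,l}h(X_{kl})\le\tfrac23\,\mathrm{Tr}\bigl(M^3-3M+2\cdot\mathbb 1\bigr).
$$

### 2.3 Step 2: Removing the Links One at a Time

Let $d_\ell=2j_\ell+1$ and let $X\ge0$ act on $\mathcal W=\bigotimes_\ell\mathcal V^{(j_\ell)}$. Take its blocks in the magnetic basis of the first link, and write $j=j_1$, $d=d_1$. Appendix A shows that every Hermitian $M$ on $\mathcal V^{(j)}$ with $\mathrm{Tr}\,M^2=d$ and $\mathrm{Tr}\,M\ge0$ satisfies

$$
\tfrac23\,\mathrm{Tr}\bigl(M^3-3M+2\cdot\mathbb 1\bigr)\le\mathcal E(M).\tag{2.3}
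$$

To return from $M$ to $X$, write, with the generators of the first link,

$$
\mathcal E_1(X)=2j(j+1)\|X\|^2-2\,\mathrm{Tr}(X^\dagger J_3XJ_3)-\mathrm{Tr}(X^\dagger J_+XJ_-)-\mathrm{Tr}(X^\dagger J_-XJ_+).
$$

The first two terms depend only on $M$. The last two traces are sums of inner products $\langle X_{kl},X_{k\pm1,l\pm1}\rangle$ with nonnegative coefficients. The Cauchy–Schwarz inequality therefore gives $\mathcal E(M)\le\mathcal E_1(X)$. By Proposition 2.1 and homogeneity,

$$
h(X)+\|X\|^2\log d\le\sum_{k,l}h(X_{kl})+\mathcal E_1(X).\tag{2.4}
$$

For a badly glued link, it is better to expand $X$ in an orthonormal basis of multipoles of that link, with operator coefficients $Y_{Lm}$. Appendix B shows that for every $\beta>0$

$$
h(X)+\|X\|^2\bigl[\log d-\log(1+1/\beta)\bigr]\le\sum_{L,m}h(Y_{Lm})+\beta\,\mathcal E_1(X).\tag{2.5}
$$

Call a pair $(\beta,c)$ *admissible* if it is $(1,0)$, or if $\beta>0$ and $c=\log(1+1/\beta)$.

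**Proposition 2.2.** *For every operator $X$ on $\mathcal W$ and all admissible pairs $(\beta_\ell,c_\ell)$,*

$$
h(X)+\|X\|^2\sum_\ell(\log d_\ell-c_\ell)\le\sum_\ell\beta_\ell\,\mathcal E_\ell(X).
$$

*Proof.* For $n=0$ both sides vanish. Assume the claim for $n-1$ links and let $X\ge0$. Apply (2.4) or (2.5), and then the induction hypothesis to each coefficient $X_{kl}$ or $Y_{Lm}$. Both $\|X\|^2$ and $\mathcal E_\ell(X)$, for $\ell\ge2$, are sums of the same quantities over the coefficients. This proves the claim for $X\ge0$. For general $X$, average the inequalities for $|X|$ and $|X^\dagger|$ and use (1.4). ∎

**Remark:** With all pairs equal to $(1,0)$, this is the logarithmic Sobolev inequality on a product of fuzzy spheres. Its constant equals that of the round sphere [21].

### 2.4 Step 3: Arbitrary Graphs and States

Fix admissible pairs, real numbers $b_\alpha$ and $R\in O(3n)$. Assume either that all $\beta_\ell$ equal 1, or that $R$ is block diagonal in $\ell$. The observable

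$$
Q=\sum_{\ell,a}\beta_\ell\bigl(J^A_{\ell a}+(RJ^B)_{\ell a}-b_{\ell a}\bigr)^2
$$

has, in a pure state $X$, the expectation

$$
Q(X)=\sum_{\ell,a}\beta_\ell\bigl\|(J_{\ell a}-b_{\ell a})X-X(RJ')_{\ell a}\bigr\|^2 .
$$

Decompose $\mathcal H_A=\bigoplus_i\mathcal W_i$ and $\mathcal H_B^*=\bigoplus_k\mathcal W'_k$ into orthogonal irreducible subspaces. Let $X_{ik}:\mathcal W_k'\to\mathcal W_i$ now denote the corresponding blocks. The generators preserve each subspace, so $Q(X)=\sum_{i,k}Q(X_{ik})$.

Apply (1.4) to each block. The constants $b_\alpha$ drop out of the commutators, and $R$ drops out of the sum of squares by orthogonality. Thus

$$
Q(X_{ik})\ge\frac12\sum_\ell\beta_\ell\Bigl[\mathcal E_\ell\bigl(|X_{ik}^\dagger|\bigr)+\mathcal E_\ell\bigl(|X_{ik}|\bigr)\Bigr].\tag{2.6}
$$

By Proposition 2.2, the right side is at least

$$
h(X_{ik})+\|X_{ik}\|^2\Bigl(\tfrac12\log\dim\mathcal W_i+\tfrac12\log\dim\mathcal W'_k-\sum_\ell c_\ell\Bigr).
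$$

Summing over $i,k$ and using (1.3), we obtain for every pure state

$$
S\ge S_0-\langle Q\rangle-\sum_\ell c_\ell .
$$

The right side is affine in the density matrix, so it also bounds $E_F(\rho)$ for every $\rho$. Take $b_\alpha$ to be the mean of $J^A_\alpha+(RJ^B)_\alpha$ in $\rho$, and make one of two choices.

- Take all pairs equal to $(1,0)$ and $R$ optimal in (1.1). The subtracted term is then $\mathcal D$.
- Take $R$ optimal link by link. Link $\ell$ then costs $\beta_\ell\varepsilon_\ell+c_\ell$. This is $\varepsilon_\ell$ for the pair $(1,0)$, and $1+\log(1+\varepsilon_\ell)$ for the other type of pair with $\beta_\ell=1/\varepsilon_\ell$.

Lastly, $\rho^{\otimes m}$ is a state on a cut with $mn$ links, and its metric is the direct sum of $m$ copies of that of $\rho$. Both lower bounds are multiplied by $m$, so they pass to $E_C$. This establishes our main result.

**Theorem 2.3.** *Let $f(\varepsilon)=\min\{\varepsilon,\ 1+\log(1+\varepsilon)\}$. For every graph, every cut and every state $\rho$ on $\mathcal H_A\otimes\mathcal H_B$,*

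$$
\boxed{\;E_F\ \ge\ E_C\ \ge\ S_0-\mathcal D,\qquad\quad E_C\ \ge\ S_0-\sum_\ell f(\varepsilon_\ell).\;}
$$

### 2.5 Two Explicit Cases: Weakly and Strongly Deformed Links

Fix spins $j_\ell\ge\frac12$ whose sector occurs on both sides of the cut. Consider states $X_1\otimes\dots\otimes X_n$, tensored with a product state of the inner degrees of freedom. On each link take

$$
X_\ell=\sum_{k=0}^{2j}\lambda_k\,|j,j-k\rangle\langle j,j-k|,\qquad\lambda_k\ge0,\quad\sum_k\lambda_k^2=1.\tag{2.7}
$$

The entropies of the links now add. By (1.2) and the matrix elements of $J_\pm$,

$$
\varepsilon_\ell\le\mathcal E(X_\ell)=\sum_{k=1}^{2j}k(d-k)(\lambda_{k-1}-\lambda_k)^2.\tag{2.8}
$$

*Weak deformation.* Let $x=J_3/\sqrt{j(j+1)/3}$, so that $\mathrm{Tr}\,x=0$ and $\mathrm{Tr}\,x^2=d$. For $X_\ell\propto\mathbb 1+\eta x$ with small $\eta$,

$$
\mathcal E(X_\ell)=\frac{2\eta^2}{1+\eta^2},\qquad S(X_\ell)=\log d-2\eta^2+O(\eta^3).
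$$

Hence $\mathcal D\le2n\eta^2$, while $S_0-S=2n\eta^2+O(\eta^3)$. No coefficient smaller than 1 can multiply $\mathcal D$.

*Strong deformation.* Given $0<\varepsilon\le2j$, define $q\in[0,1)$ by $(1-q)/(1+q)=\varepsilon/(2j)$, and take $\lambda_k\propto q^k$. The mean $\bar k=\sum_k k\lambda_k^2$ is at most that of the untruncated geometric law, so $1+\bar k\le1/(1-q^2)$. Then (2.8) gives

$$
\mathcal E(X_\ell)\le2j(1-q)^2(1+\bar k)\le\varepsilon .
$$

The geometric law maximizes entropy at fixed mean, which gives

$$
S(X_\ell)\le1+\log(1+\bar k)\le1+\log(2j/\varepsilon).
$$

Since also $S(X_\ell)\le\log d$,

$$
\log d-S(X_\ell)\ge\max\{0,\log\varepsilon-1\}\ge f(\varepsilon)-1-\log(1+e).
$$

As $1+\log(1+e)<2.4$, the two cases prove the following.

**Proposition 2.4.** *The coefficient of $\mathcal D$ in Theorem 2.3 is optimal in every such spin sector. Moreover, let $0<\bar\varepsilon_\ell\le2j_\ell$. Among the states of the sector with $\varepsilon_\ell\le\bar\varepsilon_\ell$ for all $\ell$,*

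$$
0\le\min E_C-\sum_\ell\bigl[\log(2j_\ell+1)-f(\bar\varepsilon_\ell)\bigr]\le2.4\,n .
$$

### 2.6 Exact Solution of the Single Link

In the setting of [1], the defect can be compared with the whole Schmidt spectrum. Let $X\ge0$ act on $\mathcal V^{(j)}$, with eigenvalues $\lambda_0\ge\dots\ge\lambda_{2j}$. Write

$$
X=\lambda_{2j}\mathbb 1+\sum_{k=1}^{2j}(\lambda_{k-1}-\lambda_k)P_k,
$$

with nested projections $P_k$ of rank $k$. The cross terms in $\mathcal E(X)$ are nonnegative, because for $k\le l$

$$
\langle[J_a,P_k],[J_a,P_l]\rangle=2\,\mathrm{Tr}\bigl[P_kJ_a(\mathbb 1-P_l)J_a\bigr]\ge0 .
$$

Appendix C shows that $\mathcal E(P_k)\ge k(d-k)$. For a general pure state, apply these facts to $|X|$ and $|X^\dagger|$ and use (2.6). Comparison with (2.8) gives a spin analogue of the bosonic result of [8].

**Proposition 2.5.** *Among the pure states of $\mathcal V^{(j)}\otimes\mathcal V^{(j)*}$ with Schmidt coefficients $\lambda_0\ge\dots\ge\lambda_{2j}$,*

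$$
\min\mathcal D=\sum_{k=1}^{2j}k(2j+1-k)(\lambda_{k-1}-\lambda_k)^2,
$$

*and the state (2.7) attains the minimum.*

### 2.7 Discussion and Interpretation

Suppose that the spins are fixed and equal on the two sides. Let $\mathcal A_2=\sum_\ell j_\ell(j_\ell+1)$ be the sum of the squared areas. Since $\mathrm{Tr}\,\mathsf A$ and $\mathrm{Tr}\,\mathsf B$ are at most $\mathcal A_2$, Eq. (1.2) and Theorem 2.3 give

$$
\|\mathsf C\|_1\le\mathcal A_2,\qquad E_C\ge\sum_\ell\log(2j_\ell+1)-2\bigl(\mathcal A_2-\|\mathsf C\|_1\bigr).
$$

For a gauge-invariant state, $\rho_A$ commutes with $SU(2)^n$. Hence $\mathsf C=-\bigoplus_\ell\frac13j_\ell(j_\ell+1)\mathbb 1_3$ and $\|\mathsf C\|_1=\mathcal A_2$. For $n=1$ this is the formula of [1], up to the sign convention on the dual space. The inequality supplies a quantitative converse on every graph: a block $\mathsf C$ close to its area value forces the cut to carry nearly the full entanglement of its links.

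The choice of norm matters. For $j\ge1$, the operators $J_1,J_2$ have no matrix elements within the span of $|j,\pm j\rangle$. The state

$$
\tfrac1{\sqrt2}\bigl(|j,j\rangle|j,j\rangle+|j,-j\rangle|j,-j\rangle\bigr)
$$

therefore has $\mathsf C=\mathrm{diag}(0,0,j^2)$. A Hadamard transformation of that span on one side preserves the entanglement and gives $\mathsf C=0$. Thus $\mathrm{Tr}(\mathsf C^T\mathsf C)$, built from the spin generators as in [1], is not an entanglement monotone for $j\ge1$. For $j\ge\frac32$, its value $j^4$ on this state even exceeds the gauge-invariant one.

Finally, the theorem does not require closeness to a gauge-invariant state. The weakly deformed states of Sec. 2.5 have weight $(1+\eta^2)^{-n}$ in the gauge-invariant subspace, yet they lose at most $2\eta^2$ of entropy per link.

## Conclusions and Outlook

The relation between quantum metric, entanglement and area extends from two states of one link to all states of an arbitrary spin network. We have obtained:

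1. The area law $E_C\ge S_0-\mathcal D$, with optimal coefficient.
2. The least entanglement compatible with given link defects, to within $2.4$ per link, uniformly in the spins.
3. The exact least defect of a single link with a given Schmidt spectrum.

Two problems are left open.

- For several links with $j\ge1$, we have not found the exact minimum at intermediate defects. We do not know whether products of the states (2.7), and their mixtures, attain it.
- The bound omits the intertwiner entanglement and the entropy of the spin labels, which are present in the exact gauge-invariant formula [3,4]. We do not know whether they can be included at the same cost.

## Appendix A. A Cubic Inequality on the Fuzzy Sphere

We prove (2.3), which is trivial for $j=0$. Put $\tau=\mathrm{Tr}/d$ and $|Y|_p=(\tau|Y|^p)^{1/p}$.

The operators on $\mathcal V^{(j)}$ split into multipoles $L=0,\dots,2j$, on which $\sum_a[J_a,[J_a,\cdot\,]]=L(L+1)$. Let $T_{Lm}$ be a $\tau$-orthonormal multipole basis. Schur's lemma gives $\sum_mT_{Lm}T_{Lm}^\dagger=(2L+1)\mathbb 1$. Consequently, for any matrices $B_m$,

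$$
\Bigl\|\sum_mT_{Lm}\otimes B_m\Bigr\|_\infty^2\le(2L+1)\sum_m\|B_m\|_\infty^2.\tag{A.1}
$$

Write $M=a\mathbb 1+Y$ with $a=\tau M\in[0,1]$. Let $Y_L$ be the Hermitian multipole components of $Y$, and let $Z=\sum_{L\ge2}Y_L$. Set

$$
p_L=|Y_L|_2^2,\qquad u=|Y_1|_2,\qquad z=|Z|_2,\qquad\sigma=u^2+z^2=1-a^2,
$$

$$
W=\sum_{L\ge2}w_Lp_L,\qquad w_L=(L-1)(L+2).
$$

Then $\mathcal E(M)/d=2\sigma+W$ and $\tau(M^3-3M+2\cdot\mathbb 1)=2-2a^3+\tau Y^3$. Also

$$
3\sigma-2+2a^3=(1-a)^2(1+2a)\ge\tfrac34\sigma^2,
$$

because $4(1+2a)-3(1+a)^2=(1-a)(1+3a)\ge0$. It is therefore enough to show

$$
\tau Y^3\le\tfrac34\sigma^2+\tfrac32W.\tag{A.2}
$$

Split $Z=Z_++Z_-$ into even and odd $L$, and put $z_\pm=|Z_\pm|_2$. Then $W\ge4z_+^2+10z_-^2$.

Time reversal multiplies $Y_L$ by $(-1)^L$ and conjugates traces. Hence $\mathrm{Re}\,\tau(Y_LY_{L'}Y_{L''})=0$ when $L+L'+L''$ is odd, and

$$
\tau Y^3=3\,\tau(Y_1^2Z_+)+6\,\mathrm{Re}\,\tau(Y_1Z_+Z_-)+\tau Z^3 .
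$$

After a rotation, $Y_1=ux$ with $x$ as in Sec. 2.5. We have $|x|_\infty\le\sqrt3$ and $\tau x^4=\frac95-\frac3{5j(j+1)}$, so $|x^2-\mathbb 1|_2^2\le\frac45$. Since $\tau Z_+=0$, the first two terms are at most

$$
I=\tfrac6{\sqrt5}\,u^2z_++6\sqrt3\,u\,z_+z_- .
$$

For the third term, put $\Theta=\sum_{L\ge2}(2L+1)^{1/4}p_L^{3/4}$ and

$$
F(\zeta)=\sum_{L\ge2,\ p_L>0}\Bigl(\frac{p_L}{2L+1}\Bigr)^{(3\zeta-1)/8}Y_L .
$$

On the left edge of the strip, $|F|_2^2=\Theta$. On the right edge, $|F|_\infty\le\Theta$, since (A.1) gives $|Y_L|_\infty^2\le(2L+1)p_L$. At $\theta=\frac13$, Eq. (1.5) yields the Hausdorff–Young bound $|Z|_3^3\le\Theta^2$. Hölder's inequality with exponents $2,4,4$ then gives

$$
\Theta^2\le Wz\Bigl(\sum_{L\ge2}\frac{2L+1}{w_L^2}\Bigr)^{1/2},\qquad
\sum_{L=2}^\infty\frac{2L+1}{w_L^2}=\frac13\sum_{L=2}^\infty\Bigl[\frac1{(L-1)^2}-\frac1{(L+2)^2}\Bigr]=\frac{49}{108}.
$$

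Thus $\tau Z^3\le\frac7{10}zW$. With $\gamma=\frac32-\frac7{10}z>0$, Eq. (A.2) will follow from

$$
I\le\tfrac34\sigma^2+\gamma\,(4z_+^2+10z_-^2).\tag{A.3}
$$

Let $v=1-z^2$. Since $\sigma\le1$, we have $u^2\le\sigma v\le v$. The arithmetic–geometric mean inequality, applied to each term of $I$, gives

$$
I\le\tfrac34\sigma^2+10\gamma z_-^2+\Bigl(\frac{12}5v^2+\frac{27v}{10\gamma}\Bigr)z_+^2 .
$$

By Cauchy–Schwarz, $\frac54\sqrt v+\frac7{10}z\le(\frac{25}{16}+\frac{49}{100})^{1/2}<\frac32$. Hence $v^2\le\sqrt v\le\frac45\gamma$. The last bracket is then at most $(\frac{48}{25}+\frac{216}{125})\gamma<4\gamma$. This proves (A.3), and with it (2.3).

## Appendix B. Links with a Large Defect

We prove (2.5) by differentiating a Hausdorff–Young bound, following Hirschman's method [22]. Normalize $\|X\|=1$ and write

$$
X=d^{-1/2}\sum_{L,m}T_{Lm}\otimes Y_{Lm},\qquad p_L=\sum_m\|Y_{Lm}\|^2 .
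$$

Then $\sum_Lp_L=1$ and $\mathcal E_1(X)=\sum_LL(L+1)p_L$. With the conventions of Step 1, define

$$
F(\zeta)=d^{-1/2}\sum_{L,m}e^{-\beta L(L+1)\zeta/2}\;T_{Lm}\otimes Y_{Lm}\bigl(|Y_{Lm}|/\|Y_{Lm}\|\bigr)^{-\zeta}.
$$

On the left edge, $\|F\|=1$. On the right edge, (A.1) and Cauchy–Schwarz give

$$
\|F\|_\infty\le d^{-1/2}\sum_Le^{-\beta L(L+1)/2}\sqrt{(2L+1)p_L}\le\sqrt{\mathcal Z/d},\qquad\mathcal Z=\sum_{L=0}^\infty(2L+1)e^{-\beta L(L+1)} .
$$

By (1.5), $2\log\|F(\theta)\|_{2/(1-\theta)}\le\theta\log(\mathcal Z/d)$, with equality at $\theta=0$. Differentiation at that point gives

$$
h(X)-\sum_{L,m}h(Y_{Lm})-\beta\,\mathcal E_1(X)\le\log\mathcal Z-\log d .
$$

For $L\ge1$, the intervals $[L^2-1,L^2+2L]$ tile $[0,\infty)$. Each has length $2L+1$ and midpoint below $L(L+1)$. Convexity of the exponential gives $\mathcal Z\le1+\int_0^\infty e^{-\beta y}dy=1+1/\beta$, which proves (2.5).

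## Appendix C. The Energy of a Projection

Realize $\mathcal V^{(j)}$ as the space of $2j$ quanta of two oscillators $a_1,a_2$. For a projection $P$ of rank $k<d$, consider its image $T=\sum_ia_i^\dagger Pa_i$ under the cloning map used by Lieb and Solovej [23].

On $\mathcal V^{(j+1/2)}$ we have $0\le T\le d$ and $\mathrm{Tr}\,T=kd+k$. Under these constraints, the sum of squared eigenvalues is largest when $k$ of them equal $d$ and one equals $k$. Thus $\mathrm{Tr}\,T^2\le kd^2+k^2$.

On $\mathcal V^{(j)}$ we have $a_ia_l^\dagger=(j+1)\delta_{il}+\sum_b(\sigma_b)_{il}J_b$, where $\sigma_b$ are the Pauli matrices. Therefore

$$
\mathrm{Tr}\,T^2=2(j+1)^2k+2\sum_b\mathrm{Tr}(PJ_bPJ_b)=d(d+1)k-\mathcal E(P).
$$

It follows that $\mathcal E(P)\ge k(d-k)$.
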